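# Uniform rigidity of Poiseuille flow and the optimal Liouville theorem for steady Navier–Stokes flow in a slab

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady three-dimensional Navier–Stokes flow between two no-slip plates. We prove that every solution within an absolute $L^\infty$ distance of a Poiseuille flow, of any flux, is a Poiseuille flow. We also prove that a solution whose Dirichlet integral grows subquadratically vanishes. The exponent is optimal, which answers a question of Bang, Gui, Wang and Xie. Finally, a bounded solution of any size is a Poiseuille flow if its flux at infinity is below the energy-stability threshold.

## 1. Introduction

Let $\Omega=\mathbb R^2\times(0,1)$, with points $(x,z)$, and let $\Omega_R=B_R\times(0,1)$. A *solution* is a pair $(u,p)$, smooth up to the boundary, with
$$-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
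Write $u=(u_h,u_3)$ and $\rho(z)=6z(1-z)$. The Poiseuille flow with flux $a\in\mathbb R^2$ is $U_a=(\rho a,0)$, with pressure $-12a\cdot x$.

### Previous results

Put $E(R)=\int_{\Omega_R}|\nabla u|^2$. Carrillo, Pan, Zhang and Zhao [CPZZ] proved that solutions with finite Dirichlet integral vanish. Tsai [T] replaced this hypothesis by integral decay conditions on annuli. The strongest results we know without symmetry are due to Bang, Gui, Wang and Xie [BGWX]:

* There is $\alpha_0\in(0,1)$ such that $\liminf R^{-\alpha_0}E(R)=0$ implies $u=0$. They ask for the optimal exponent.
* If $u$ and $x\cdot u_h$ are bounded, then $u=0$. The same holds if $u\to0$ at infinity and the radial velocity decays at a suitable algebraic rate.
* If $\|u\|_\infty<\pi$, then $u$ is a Poiseuille flow. They record the conjecture that every bounded solution is a Poiseuille flow.

Li and Han [LH] study perturbations of $U_a$ in the slab for small $|a|$.

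The large-flux uniqueness results we know concern flows depending on two variables. For the planar channel, see Rabier [R], McLeod [HM, Ch. 10], and Sha, Wang and Xie [SWX1], who obtain flux-uniform results for periodic flows. Galdi, Gazzola, Korobkov, Ren and Sperone [GGKRS] prove local uniqueness in the planar channel for every flux. Sha, Wang and Xie [SWX2] classify bounded axisymmetric pipe flows without flow reversal.

### New results

**Theorem 1 (rigidity, uniformly in the Reynolds number).** There is an absolute constant $\varepsilon_0>0$ with the following property. If a solution satisfies $\|u-U_a\|_{L^\infty(\Omega)}\le\varepsilon_0$ for some $a\in\mathbb R^2$, then $u$ is a Poiseuille flow.

No decay, periodicity or symmetry is assumed. In particular, no branch of bounded steady flows bifurcates from the Poiseuille family in $L^\infty$.

Define the energy-stability threshold $a_E$ by
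$$\frac1{a_E}=\sup\left\{\frac{\left|\int_\Omega\rho' w_1w_3\right|}{\int_\Omega|\nabla w|^2}:\ 0\ne w\in H^1_0(\Omega;\mathbb R^3),\ \operatorname{div}w=0\right\}. \tag{2}$$
We have $a_E\ge8$. Indeed, $|\rho'w_1w_3|\le3|1-2z||w|^2$. On the lower half of the slab, $|w|^2\le z\int_0^{1/2}|\partial_zw|^2$ and $\int_0^{1/2}(1-2z)z\,dz=1/24$, and the upper half is symmetric. The classical computation [JC] gives $a_E\approx66$, but we do not use this value.

**Theorem 2 (optimal Liouville theorem).** For each $|a|<a_E$ there is $\varepsilon(a)>0$ such that every solution, bounded or not, with
$$\liminf_{R\to\infty}R^{-2}\int_{\Omega_R}|\nabla(u-U_a)|^2<\varepsilon(a)$$
is a Poiseuille flow. In particular,
$$\liminf_{R\to\infty}R^{-2}E(R)=0\quad\Longrightarrow\quad u\equiv0 .$$

The flow $U_a$ has $E(R)=12\pi|a|^2R^2$. Hence the optimal exponent asked for in [BGWX] is $2$.

**Theorem 3 (flux criterion).** A bounded solution with
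$$\limsup_{|x|\to\infty}\Big|\int_0^1u_h(x,z)\,dz\Big|<a_E$$
is a Poiseuille flow. In particular, a solution that tends to zero uniformly as $|x|\to\infty$, at any rate, vanishes.

Theorem 3 contains the criterion $\|u\|_\infty<\pi$. We do not prove the full conjecture that all bounded solutions are Poiseuille flows.

### Method

Our starting point is an idea of Stevenson and Tice [ST] from the theory of viscous surface waves. With two unbounded directions, the $L^2$ theory is critical. They change the horizontal exponent and work in $L^r(\mathbb R^2;L^2(0,1))$. They obtain the needed multiplier bounds without a formula for the symbol: its derivatives solve the same linear problem with new data, so the $L^2$ theory bounds them recursively.

They take $r<2$ to construct solutions. We take $r>2$ to prove rigidity, because cutting off a bounded solution at radius $R$ then costs only $R^{2/r-1}$. Avoiding a formula matters here, since the linearization at $U_a$ has variable coefficients.

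Uniformity in $a$ needs two more ingredients. One is an Orr–Sommerfeld estimate, proved with a regularized form of McLeod's substitution [HM, GGKRS]. The other is an anisotropic norm that discounts the spanwise derivative of the streamwise velocity.

In Theorem 2 the obstruction of [ST] reappears. The energy controls the gradient of a planar stream function in $L^2$, while the nonlinear term calls for a bound in $L^\infty$. Here we need the endpoint horizontal exponent $1$, so we replace the multiplier theorem by a theorem of Bourgain and Brezis [BB]. We then use the compactness method of Avellaneda and Lin [AL]. Theorem 3 follows by a blow-down argument.

## 2. Preliminaries

We use three known results.

**(A)** If $u$ is a bounded solution, then $u$ and $\nabla p$ are bounded together with all their derivatives. See [BGWX, Lemma 2.3]; higher orders follow by iterating the local Stokes estimates in [G, §§IV.4–5].

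**(B)** [BL, Theorems 6.1.6 and 5.1.2] Let $H_0,H_1$ be separable Hilbert spaces. Let $M:\mathbb R^2\setminus\{0\}\to\mathcal L(H_0,H_1)$ be smooth, with $|\xi|^{|\nu|}\|\partial^\nu M(\xi)\|$ bounded for $|\nu|\le2$. Then the Fourier multiplier $M(D)$ is bounded from $L^r(\mathbb R^2;H_0)$ to $L^r(\mathbb R^2;H_1)$ for $1<r<\infty$. Its norms obey the Riesz–Thorin inequality, and the norm for $r=2$ is $\sup\|M\|$.

**(C)** [BB] If $g\in L^2(B_R)$ has mean zero, there is $Y\in H^1_0(B_R;\mathbb R^2)$ with $\operatorname{div}Y=g$ and $\|Y\|_\infty+\|\nabla Y\|_2\le C\|g\|_2$. By scaling, $C$ is independent of $R$.

**Solenoidal cutoffs.** Let $v$ be smooth, divergence free, and zero on $\partial\Omega$. Set
$$J(x)=\int_0^1v_h\,dz,\qquad \Xi(x,z)=\int_0^z\big(v_h(x,t)-\rho(t)J(x)\big)\,dt .$$
Then $\operatorname{div}J=0$, so $J=\nabla^\perp\Psi$ for a function $\Psi$ on $\mathbb R^2$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Also $\Xi=0$ on $\partial\Omega$ and $\operatorname{div}_x\Xi=-v_3$.

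Suppose that $\varphi\in C_c^\infty(B_R)$ and $Y\in H^1_0(B_R;\mathbb R^2)$ satisfy $\operatorname{div}Y=J\cdot\nabla\varphi$. Then
$$v[\varphi,Y]:=\varphi v-(\rho Y,\ \Xi\cdot\nabla\varphi) \tag{3}$$
is divergence free and lies in $H^1_0(\Omega_R)$. One admissible choice is $Y=-\Psi\nabla^\perp\varphi$.

Fix $\eta_1\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. For $R\ge1$ we write $\eta=\eta_1(x/R)$ and $\varphi=\eta^2$.

## 3. Uniform estimates at a fixed frequency

In this section all implicit constants are absolute. Functions are complex valued on $(0,1)$, $\|\cdot\|$ is the $L^2$ norm, and $V=z(1-z)$. For $k>0$, equip $H^1_0(0,1)$ with the norm
$$\|w\|_{1,k}^2=\|w'\|^2+k^2\|w\|^2 .$$
The dual norm is $\|\cdot\|_{-1,k}$. Pairings are antilinear in the second argument.

**Lemma 4.** For $\psi,\sigma\in H^2_0(0,1)$, put
$$B(\psi,\sigma)=\int\psi''\bar\sigma''+2k^2\psi'\bar\sigma'+k^4\psi\bar\sigma,\qquad A(\psi,\sigma)=\int(V\psi'-V'\psi)\bar\sigma'+k^2V\psi\bar\sigma .$$
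Let $\lambda\in\mathbb R$. If $|B(\psi,\sigma)+i\lambda A(\psi,\sigma)|\le\mu B(\sigma,\sigma)^{1/2}$ for all $\sigma\in H^2_0$, then $\|\psi\|_{1,k}\lesssim\mu$.

*Proof.* Let $\Lambda=\max(1,|\lambda|)$ and $\delta=c\Lambda^{-1/2}$, where $c\in(0,1/4]$ is chosen below. Put $W=V+\delta$ and $\ell=\int W^{-1}$. Then
$$2\le\ell\le4\log\big(1+\tfrac1{4\delta}\big)\lesssim\delta^{-1/6}.$$
For $g\in H^1_0$, the bound $\|g\|_\infty\le\int|g'|$ and Cauchy–Schwarz give
$$\max\Big\{\|g\|_\infty^2,\ \int|g||g'|\Big\}\le\ell\int W|g'|^2. \tag{4}$$

Take $\sigma=\psi/W\in H^2_0$ and define
$$X^2=\int W\big(|\sigma''|^2+2k^2|\sigma'|^2+k^4|\sigma|^2\big),$$
$$P^2=\int W\big(|\sigma'|^2+k^2|\sigma|^2\big),\qquad \Gamma^2=\int VW\big(|\sigma'|^2+k^2|\sigma|^2\big).$$
Substitute $\psi=W\sigma$ and integrate by parts, using $V''=-2$. This gives
$$\operatorname{Re}B(\psi,\sigma)=X^2+4\|\sigma'\|^2+2k^2\|\sigma\|^2,$$
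$$\operatorname{Im}B(\psi,\sigma)=2\operatorname{Im}\int V'(\sigma'\bar\sigma''+k^2\sigma\bar\sigma'),\qquad A(\psi,\sigma)=\Gamma^2-\delta\int V'\sigma\bar\sigma' .$$
By (4), $|\operatorname{Im}B(\psi,\sigma)|\le2\ell X^2$ and $|\int V'\sigma\bar\sigma'|\le\ell P^2$. Since $W\ge\delta$, we also have $\mu B(\sigma,\sigma)^{1/2}\le X^2/2+\mu^2/\delta$.

Put $K=\Lambda\delta\ell P^2+\mu^2/\delta$. The real and imaginary parts of the hypothesis give, in turn,
$$X^2\le2K,\qquad |\lambda|\Gamma^2\le5\ell K .$$

Let $t=\Lambda^{-1/3}\ge\delta$ and split the integral defining $P^2$. The set $\{V\ge t\}$ is empty if $|\lambda|\le1$, and otherwise contributes at most $\Gamma^2/t$. The set $\{V<t\}$ has measure at most $4t$, and $W\le2t$ on it. By (4), it contributes at most $8t^2\ell X^2$. Hence
$$P^2\le21\,\ell\Lambda^{-2/3}K\le Cc^{2/3}P^2+21\,\ell\Lambda^{-2/3}\delta^{-1}\mu^2 .$$
Fix $c$ so that $Cc^{2/3}\le1/2$. Using (4) once more,
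$$\|\psi\|_{1,k}^2\lesssim P^2+\|\sigma\|^2\lesssim\ell P^2\lesssim\Lambda^{-2/3}\delta^{-4/3}\mu^2\lesssim\mu^2 .\qquad\square$$

**Lemma 5.** For $s\in L^2$ and $\lambda\in\mathbb R$, the solution $y\in H^1_0$ of $-y''+k^2y-i\lambda Vy=s$ satisfies
$$\|y\|+\|y\|_{1,k}+|\lambda|\|Vy\|\lesssim\|s\| .$$

*Proof.* The solution exists by Lax–Milgram. Testing with $y$ bounds both $\|y\|_{1,k}^2$ and $|\lambda|\int V|y|^2$ by $\|s\|\|y\|$. This controls the first two terms.

For $\lambda\ne0$, put $t=|\lambda|^{-1/3}$. Splitting at $V=t$ gives
$$\|y\|^2\le t^{-1}\int V|y|^2+4t^2\|y'\|^2\le5t^2\|s\|\|y\| .$$
Thus $\|y\|\lesssim t^2\|s\|$ and $\|y'\|\lesssim t\|s\|$. Now test with $Vy$ and take imaginary parts:
$$|\lambda|\|Vy\|^2\le\|s\|\|Vy\|+\|y'\|\|y\|\le\|s\|\|Vy\|+C|\lambda|^{-1}\|s\|^2 .$$
The last bound follows. $\square$

After a rotation we may take $a=(\alpha,0)$ with $\alpha\ge0$. The linearization at $U_a$ and its horizontal Fourier transform are
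$$Lw=-\Delta w+\alpha\rho\,\partial_1w+\alpha\rho'w_3e_1,\qquad L_\xi w=-w''+k^2w+i\alpha\xi_1\rho w+\alpha\rho'w_3e_1,$$
where $k=|\xi|>0$. Put
$$\nabla_\xi=(i\xi_1,i\xi_2,\partial_z),\qquad \beta=\frac1{1+\alpha},\qquad d=|\xi_1|+\beta k,\qquad w^\circ=(w_2,w_3).$$
Call $w\in H^1_0((0,1);\mathbb C^3)$ *solenoidal* if $\nabla_\xi\cdot w=0$.

**Proposition 6.** Suppose that $w$ is solenoidal and $\langle L_\xi w-f,\chi\rangle=0$ for every solenoidal $\chi$. Then
$$\|w\|_{1,k}\lesssim(1+\alpha)\|f\|_{-1,k}, \tag{5}$$
$$d\|w\|+k\|w^\circ\|\lesssim d\|f\|_{-1,k}+k\|f^\circ\|_{-1,k}. \tag{6}$$

*Proof.* We use Squire's decomposition. Let $n=(\xi_1,\xi_2,0)/k$ and $\tau=(-\xi_2,\xi_1,0)/k$. Then
$$w=\psi'n+s\tau-ik\psi e_3,\qquad\psi\in H^2_0,\quad s\in H^1_0 .$$
Put $\lambda=6\alpha\xi_1$. For $\sigma\in H^2_0$, the field $\chi=\sigma'n-ik\sigma e_3$ is solenoidal, and
$$\langle L_\xi w,\chi\rangle=B(\psi,\sigma)+i\lambda A(\psi,\sigma),\qquad\|\chi\|_{1,k}^2=B(\sigma,\sigma).$$
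Only $f\cdot n$ and $f_3$ enter $\langle f,\chi\rangle$. Lemma 4 therefore gives
$$k\|\psi\|_{1,k}\lesssim|\xi_1|\|f\|_{-1,k}+k\|f^\circ\|_{-1,k}. \tag{7}$$
In particular $\|w_3\|\lesssim\|f\|_{-1,k}$. Testing with $w$ and taking real parts now gives (5).

Next, let $y$ be given by Lemma 5 for this $s$, and test with $y\tau$:
$$\|s\|^2\lesssim\|f\|_{-1,k}\|s\|+\alpha k\int|\psi||y| .$$
Lemma 5 and Hardy's inequality $\|\psi/V\|\lesssim\|\psi'\|$ give
$$\alpha|\xi_1|\int|\psi||y|\lesssim\|\psi'\|\|s\|,\qquad\alpha\beta k\int|\psi||y|\lesssim k\|\psi\|\|s\| .$$
Therefore $d\|s\|\lesssim d\|f\|_{-1,k}+k\|\psi\|_{1,k}$.

Finally, $d\le2k$ and $kw_2=\xi_2\psi'+\xi_1s$. So the left side of (6) is at most a constant times $k\|\psi\|_{1,k}+d\|s\|$, and (7) completes the proof. $\square$

## 4. Indirect symbol calculus and the proof of Theorem 1

As in [ST], differentiating in $\xi$ creates nonzero divergence data. We therefore consider the full operator
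$$\mathscr L(\xi)(w,q)=(L_\xi w+\nabla_\xi q,\ \nabla_\xi\cdot w),\qquad \mathscr L(\xi):H^1_0\times L^2\to H^{-1}\times L^2 .$$
Let $\kappa=\min(1,k)$ and $[q]=\int_0^1q$. On $L^2(0,1)$ we use the mutually dual norms
$$\|q\|_Q^2=\|q-[q]\|^2+\kappa^2|[q]|^2,\qquad\|g\|_{Q^*}^2=\|g-[g]\|^2+\kappa^{-2}|[g]|^2 .$$
We measure $(w,q)$ by $\|w\|_{1,k}+\|q\|_Q$, and data $(f,g)$ by $\|f\|_{-1,k}+\|g\|_{Q^*}$.

**Lemma 7.** For $\xi\neq0$ the operator $\mathscr L(\xi)$ is invertible. In these norms,
$$k^{|\nu|}\|\partial_\xi^\nu\mathscr L(\xi)^{-1}\|\le C(\alpha,\nu)\qquad\text{for every multi-index }\nu.$$

*Proof.* **A right inverse of the divergence.** Divide $(0,1)$ into $m=\lceil k\rceil$ equal intervals $I_j$. Let $\rho_j$ be the copy of $\rho$ rescaled to $I_j$, normalized to have integral $1$, and extended by zero. Define
$$\Pi g=\sum_j\rho_j\int_{I_j}g,\qquad\mathscr Bg=\Big(-i\xi k^{-2}\,\Pi g,\ \int_0^z(g-\Pi g)\Big).$$
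Then $\mathscr Bg\in H^1_0$ and $\nabla_\xi\cdot\mathscr Bg=g$.

We have $\|\Pi g\|\lesssim\|g\|$ and $\|(\Pi g)'\|\lesssim m\|\Pi g\|$. If $k\le1$, then $\|\Pi g\|\lesssim|[g]|$. The third component of $\mathscr Bg$ vanishes at the endpoints of each $I_j$, so its $L^2$ norm is at most $C\|g\|/m$. Hence $\|\mathscr Bg\|_{1,k}\lesssim\|g\|_{Q^*}$.

**The case $\nu=0$.** Note that $\|L_\xi w\|_{-1,k}\lesssim(1+\alpha)\|w\|_{1,k}$. On solenoidal fields, the form $\langle L_\xi w,\chi\rangle$ is the inner product plus a compact form. By (5) and the Fredholm alternative, the problem in Proposition 6 is uniquely solvable.

Given $(f,g)$, solve that problem with right side $f-L_\xi\mathscr Bg$, and add $\mathscr Bg$ to obtain $w$. Define $q$ by
$$\int q\bar h=-\langle f-L_\xi w,\mathscr Bh\rangle\qquad(h\in L^2).$$
For every $\chi\in H^1_0$, the field $\chi-\mathscr B(\nabla_\xi\cdot\chi)$ is solenoidal. It follows that $L_\xi w+\nabla_\xi q=f$. The bounds on $w$ and $q$ follow from (5) and the bound on $\mathscr B$. Uniqueness follows from (5) and $\xi\ne0$.

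**Derivatives.** The operator $\mathscr L$ is a quadratic polynomial in $\xi$, with
$$\partial_{\xi_j}\mathscr L\,(w,q)=(2\xi_jw+i\alpha\delta_{1j}\rho w+iqe_j,\ iw_j),\qquad\partial_{\xi_j}\partial_{\xi_l}\mathscr L\,(w,q)=(2\delta_{jl}w,\ 0).$$
We have
$$k(1+k)\|w\|_{-1,k}+k\|w_j\|_{Q^*}\lesssim\|w\|_{1,k},\qquad k\|q\|_{-1,k}\lesssim\kappa\|q\|\le\|q\|_Q .$$
Thus $k^{|\nu|}\|\partial^\nu\mathscr L\|\lesssim1+\alpha$ for $|\nu|\ge1$. The inverse is smooth for $\xi\ne0$, and Leibniz's rule gives
$$\partial^\nu\mathscr L^{-1}=-\mathscr L^{-1}\sum_{0\ne\nu'\le\nu}\binom{\nu}{\nu'}(\partial^{\nu'}\mathscr L)\,\partial^{\nu-\nu'}\mathscr L^{-1}\qquad(\nu\neq0).$$
Induction on $|\nu|$ finishes the proof. $\square$

For a matrix field $F$, put $(\operatorname{div}F)_i=\sum_j\partial_jF_{ij}$ and $F^\circ=(F_{ij})_{i,j\in\{2,3\}}$. Define
$$Zw=(\partial_1w,\ \beta\partial_2w,\ \partial_2w^\circ),\qquad NF=(\partial_1F,\ \beta\partial_2F,\ \partial_2F^\circ).$$
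These operators match the nonlinearity. Since $(v\otimes v)^\circ=v^\circ\otimes v^\circ$, we have pointwise
$$|N(v\otimes v)|\le2|v||Zv| . \tag{8}$$
Write $\|\cdot\|_{r,2}$ for the norm of $L^r(\mathbb R^2;L^2(0,1))$.

**Proposition 8.** There is an absolute constant $C_0$, and for each $\alpha\ge0$ an exponent $r>2$, with the following property. If $w,q,F$ are smooth on $\overline\Omega$, have bounded support, and satisfy
$$Lw+\nabla q=\operatorname{div}F,\qquad\operatorname{div}w=0,\qquad w|_{\partial\Omega}=0,$$
then $\|Zw\|_{r,2}\le2C_0\|NF\|_{r,2}$.

*Proof.* For $F\in L^2((0,1);\mathbb C^{3\times3})$, let $T(\xi)F$ be the velocity part of $\mathscr L(\xi)^{-1}(f,0)$, where
$$f_i=i\xi_1F_{i1}+i\xi_2F_{i2}+F_{i3}' .$$
Since $\|f\|_{-1,k}+k\|\partial_\xi f\|_{-1,k}\lesssim\|F\|$, Lemma 7 gives
$$k^{|\nu|}\|\partial^\nu T(\xi)\|_{L^2\to L^2}\le C(\alpha,\nu).$$

Let $Z(\xi)$ and $N(\xi)$ be the symbols of $Z$ and $N$. We have $k\|f^\circ\|_{-1,k}\lesssim|\xi_1|\|F\|+k\|F^\circ\|$ and $d\|F\|+k\|F^\circ\|\lesssim\|N(\xi)F\|$. So (6) gives
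$$\|Z(\xi)T(\xi)F\|\le C_0\|N(\xi)F\| \tag{9}$$
with an absolute constant $C_0$.

The matrix $N(\xi)$ is injective for $\xi\neq0$. Its left inverse $N^\dagger=(N^*N)^{-1}N^*$ is smooth and homogeneous of degree $-1$, and $NN^\dagger$ is an orthogonal projection. Put $M=ZTN^\dagger$. Then $M$ satisfies the hypotheses of (B), with constants depending on $\alpha$. By (9), $\|M(\xi)\|\le C_0$.

Thus $M(D)$ has norm at most $C_0$ for $r=2$ and finite norm for $r=4$. By interpolation, its norm is at most $2C_0$ for some $r=r(\alpha)>2$. Finally, uniqueness in Lemma 7 gives $\hat w=T\hat F$, and hence $Zw=M(D)NF$. $\square$

**Proof of Theorem 1.** Take $\varepsilon_0=1/(8C_0)$. Put $v=u-U_a$ and $q=p+12a\cdot x$, so that
$$Lv+\nabla q=-\operatorname{div}(v\otimes v).$$
In this proof $O(\cdot)$ may depend on $u$, $p$ and $a$, but not on $R\ge1$. By (A), the fields $v,\Xi,\nabla\Psi,\nabla q$ are bounded with all their derivatives. In particular, $\Psi$ and $q$ are $O(R)$ on $\Omega_R$.

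Let $w=v[\varphi,-\Psi\nabla^\perp\varphi]$ as in (3), and put $c=\varphi v-w$. Then
$$Lw+\nabla(\varphi q)=-\operatorname{div}(\varphi\,v\otimes v)+g,$$
where
$$g=\big(L(\varphi v)-\varphi Lv\big)+q\nabla\varphi+(v\cdot\nabla\varphi)v-Lc .$$
Every term of $c$ and $g$ has the form $h\,\partial^\nu\varphi$, where $|\nu|\ge1$, $h=O(R)$ and $\nabla_xh=O(1)$ on $\Omega_R$. Hence $\nabla_xc$ and $\nabla_xg$ are $O(1/R)$.

Define $G_{i3}=\int_0^zg_i$ and $G_{i1}=G_{i2}=0$, so that $\operatorname{div}G=g$. With $F=-\varphi\,v\otimes v+G$, we have
$$Zw=\varphi Zv+O(1/R),\qquad NF=-\varphi N(v\otimes v)+O(1/R),$$
and both errors vanish outside $\Omega_R$. Proposition 8 and (8) give
$$\|\varphi Zv\|_{r,2}\le4C_0\varepsilon_0\|\varphi Zv\|_{r,2}+O(R^{2/r-1}).$$
Absorb the first term and let $R\to\infty$. Since $r>2$, we obtain $Zv=0$.

As $\beta>0$, the velocity $u$ depends only on $z$. Then (1) gives $u_3=0$, $\partial_zp=0$ and $u_h''(z)=\nabla_xp(x)$. Both sides of the last equation must be constant, so $u$ is a Poiseuille flow. $\square$

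## 5. Proof of Theorem 2

Fix $m\in(0,a_E)$. Implicit constants may now depend on $m$, but not on the solution unless this is indicated.

For $|b|\le m$, put $U=U_b$ and $v=u-U_b$. Let $J$, $\Xi$ and $\Psi=\Psi_b$ be associated with $v$ as in Section 2. For $R\ge1$, define
$$D=\|\nabla v\|_{L^2(\Omega_R)},\qquad K=D+\|v\|_{L^4(\Omega_R)}^2,\qquad S(x)=\int_0^1\rho'v_3v_h\,dz,$$
$$e(R,b)=D/R,\qquad\omega(R,b)=R^{-2}\inf_{c\in\mathbb R}\|\Psi_b-c\|_{L^2(B_R)} .$$
Poincaré's inequality in $z$ and Sobolev's inequality hold uniformly for $R\ge1$. They give
$$\|v\|_{L^2(\Omega_R)}+\|\Xi\|_{H^1(\Omega_R)}+\|J\|_{L^2(B_R)}\lesssim D,\qquad\|S\|_{L^1(B_R)}\lesssim D^2,\qquad K\lesssim D+D^2. \tag{10}$$

For $\chi\in H^1_0(\Omega_R;\mathbb R^3)$, put
$$\mathcal A(\chi)=\int\nabla v:\nabla\chi+(U\cdot\nabla v)\cdot\chi+v_3U'\cdot\chi-(v\otimes v):\nabla\chi .$$
By (1), $\mathcal A(\chi)=0$ whenever $\operatorname{div}\chi=0$.

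For $Y\in H^1_0(B_R;\mathbb R^2)$ we have the following form of Darcy's law:
$$\mathcal A\big((\rho Y,0)\big)=\int_{B_R}(12J-S)\cdot Y+O\big(K\|\nabla Y\|_2\big). \tag{11}$$
Indeed, since $\rho''=-12$, the terms containing $\partial_z\chi$ give the displayed integral. In the second and third terms of $\mathcal A$, integrate by parts in $x$, using $v_3=-\operatorname{div}_x\Xi$ in the third. Every remaining term then contains $\nabla Y$.

**Lemma 9.** For $R\ge2$ and $|b|\le m$,
$$e(R/2,b)^2\lesssim\omega(R,b)\,e(R,b)+e(R,b)^3+R^{-1}e(R,b)^2. \tag{12}$$
If $u$ is bounded, then also
$$e(R/2,b)^2\le C_u\,R^{-1}\big(1+\operatorname{osc}_{B_R}\Psi_b\big), \tag{13}$$
with the same $C_u$ for all horizontal translates of $u$.

*Proof.* Normalize $\Psi$ to have mean zero on $B_R$, and write $\|\Psi\|_2$ for its norm there. Then $\|\Psi\|_2\lesssim RD$. Let $Y\in H^1_0(B_R)\cap L^\infty$ satisfy
$$\operatorname{div}Y=J\cdot\nabla\varphi,\qquad\|\nabla Y\|_2\lesssim D/R. \tag{14}$$
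Integration by parts gives
$$\int(U\cdot\nabla v)\cdot\varphi v=-\tfrac12\int|v|^2\,U\cdot\nabla\varphi,\qquad\int(v\otimes v):\nabla(\varphi v)=\tfrac12\int|v|^2\,v\cdot\nabla\varphi .$$
Hence
$$\mathcal A(\varphi v)=\int\varphi\big(|\nabla v|^2+v_3U'\cdot v\big)+O(KD/R).$$
Also $\mathcal A\big((0,\Xi\cdot\nabla\varphi)\big)=O(KD/R)$, and $|\int J\cdot Y|\lesssim\|\Psi\|_2\|\nabla Y\|_2$. Since $\mathcal A(v[\varphi,Y])=0$, formula (11) yields
$$\int\varphi\big(|\nabla v|^2+v_3U'\cdot v\big)\lesssim\frac{D\|\Psi\|_2}R+D^2\|Y\|_\infty+\frac{KD}R. \tag{15}$$

To bound the left side from below, take $w=v[\eta,-\Psi\nabla^\perp\eta]$. By (2) and rotation invariance,
$$\int|\nabla w|^2+w_3U'\cdot w\ \ge\ (1-m/a_E)\int|\nabla w|^2 .$$
Moreover,
$$\|w-\eta v\|_2+\|\nabla w-\eta\nabla v\|_2\lesssim(\|\Psi\|_2+D)/R\lesssim D .$$
We may therefore replace $w$ and $\nabla w$ by $\eta v$ and $\eta\nabla v$, at a cost $O(D(\|\Psi\|_2+D)/R)$. Combining this with (15) and dividing by $R^2$, we obtain
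$$e(R/2,b)^2\lesssim\omega(R,b)e(R,b)+e(R,b)^2\|Y\|_\infty+R^{-2}K\,e(R,b).$$

For (12), note that $J\cdot\nabla\varphi$ has mean zero and choose $Y$ by (C). Then (14) holds and $\|Y\|_\infty\lesssim e(R,b)$. Now use the bound on $K$ in (10).

For (13), choose $Y=-\Psi\nabla^\perp\varphi$, which also satisfies (14). Both $\|Y\|_\infty$ and $\omega(R,b)$ are at most $CR^{-1}\operatorname{osc}_{B_R}\Psi$. By (A), $e(R,b)\le C_u$ and $K\le C_uR$. $\square$

**Lemma 10.** There are $C_1,\varepsilon_1>0$, $R_1\ge1$ and $\theta\in(0,1/2]$, depending only on $m$, with the following property. If $u$ is a solution, $|b|\le m$, $R\ge R_1$ and $e(R,b)\le\varepsilon_1$, then some $b'\in\mathbb R^2$ satisfies
$$|b'-b|\le C_1e(R,b),\qquad e(\theta R,b')\le\tfrac12e(R,b).$$

*Proof.* The constants $C_1$ and $\theta$ are specified below, independently of the sequences that follow. Suppose that the conclusion fails for solutions $u_n$, fluxes $|b_n|\le m$ and radii $R_n\to\infty$, with $e_n=e(R_n,b_n)\to0$. Necessarily $e_n>0$.

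Normalize the functions
$$H_n(y)=\frac{\Psi_{b_n}(R_ny)}{R_ne_n}$$
to have mean zero on $B_1$. By (10), their $H^1(B_1)$ norms are bounded by an absolute constant. A subsequence converges to some $H$, weakly in $H^1$ and strongly in $L^2$.

For $\zeta\in C_c^\infty(B_1)$, apply (11) to the divergence-free field $Y(x)=(\nabla^\perp\zeta)(x/R_n)$. Using (10) and dividing by $R_n^2e_n$, we get
$$\Big|\int\nabla H_n\cdot\nabla\zeta\Big|\le C_\zeta(e_n+R_n^{-1})\to0 .$$
Thus $H$ is harmonic, and $|\nabla H(0)|+\sup_{B_{1/2}}|\nabla^2H|\le C_1$ for an absolute constant $C_1$.

Put $b_n'=b_n+e_n\nabla^\perp H(0)$. Up to a constant, $\Psi_{b_n'}=\Psi_{b_n}-e_n\nabla H(0)\cdot x$. For each fixed $j\ge0$, it follows that
$$\lim_n\frac{\omega(2^{-j}R_n,b_n')}{e_n}=4^j\inf_c\|H-\nabla H(0)\cdot y-c\|_{L^2(B_{2^{-j}})}\lesssim2^{-j}.$$

Let $f_j=\limsup_ne(2^{-j}R_n,b_n')/e_n$. Then $f_0\lesssim1$ and $f_j\le2^jf_0$. For large $n$ we have $|b_n'|\le(m+a_E)/2$, so (12) applies with this number in place of $m$. Its last two terms are $o(e_n^2)$. Hence
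$$f_{j+1}^2\le C\,2^{-j}f_j .$$
By induction, $2^jf_j\le\max(f_0,4C)\lesssim1$. So there is $j_0\ge1$, depending only on $m$, such that $f_{j_0}\le1/4$. With $\theta=2^{-j_0}$, the conclusion holds for large $n$. This is a contradiction. $\square$

**Proof of Theorem 2.** Choose $m\in(|a|,a_E)$, and choose $\varepsilon\in(0,\varepsilon_1]$ with $2C_1\varepsilon\le m-|a|$. Put $\varepsilon(a)=\varepsilon^2$. By hypothesis, $e(R,a)\le\varepsilon$ for arbitrarily large $R$.

Fix $s\ge R_1$. For such an $R\ge s$, let $j$ be the largest integer with $\theta^jR\ge s$. Starting from $b_0=a$, Lemma 10 gives $b_1,\dots,b_j$ with
$$e(\theta^iR,b_i)\le2^{-i}\varepsilon,\qquad|b_i-b_{i-1}|\le C_12^{1-i}\varepsilon .$$
All the $b_i$ satisfy $|b_i|\le m$, so the iteration is allowed. Since $\theta^jR<s/\theta$,
$$\min_{|b|\le m}\|\nabla(u-U_b)\|_{L^2(\Omega_s)}\le(s/\theta)\,2^{-j}\varepsilon .$$
Letting $R\to\infty$ sends $j\to\infty$. Thus $u$ equals a Poiseuille flow on $\Omega_s$. Since $s$ is arbitrary, $u=U_b$ on $\Omega$ for a single $b$.

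For the last assertion, take $a=0$ and use $E(R)=12\pi|b|^2R^2$. $\square$

## 6. Proof of Theorem 3

Choose $m<a_E$ larger than the limsup in the hypothesis. Let $J,\Psi,S$ be the quantities of Section 5 for $b=0$, with $\Psi(0)=0$. Both $J$ and $S$ are bounded. Along a subsequence of integers $n\to\infty$,
$$\Psi(ny)/n\to H(y)\ \text{ locally uniformly},\qquad S(n\,\cdot)\rightharpoonup S_\infty\ \text{ weakly-}*\text{ in }L^\infty .$$
The function $H$ is Lipschitz, and the hypothesis gives $|\nabla H|\le m$ almost everywhere.

Let $\zeta\in C_c^\infty(\mathbb R^2)$. Apply (11) with $Y(x)=(\nabla^\perp\zeta)(x/n)$, on a ball of radius comparable to $n$. By (A), the error is $O(n)$. Dividing by $n^2$ and passing to the limit, we get
$$12\int\nabla H\cdot\nabla\zeta=\int S_\infty\cdot\nabla^\perp\zeta . \tag{16}$$

We claim that $S_\infty=0$. Let $y_0$ be a Lebesgue point of $S_\infty$ at which $H$ is differentiable, and put $b=\nabla^\perp H(y_0)$. Then $|b|\le m$. Since $u$ is bounded and $u_3=(u-U_b)_3$,
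$$|S(x)|^2\le C_u\int_0^1u_3^2\,dz\le C_u\int_0^1|\nabla(u-U_b)|^2\,dz .$$
Apply (13) on the ball of radius $sn$ centered at $ny_0$, and let $n\to\infty$. By weak lower semicontinuity,
$$s^{-2}\int_{B_{s/2}(y_0)}|S_\infty|^2\le C_u\,s^{-1}\operatorname{osc}_{B_s(y_0)}\big(H(y)-\nabla H(y_0)\cdot y\big).$$
The right side tends to zero as $s\to0$. Hence $S_\infty(y_0)=0$. Almost every point is such a $y_0$, by Rademacher's theorem, so the claim follows.

By (16), $H$ is harmonic. Being Lipschitz, it is affine. Put $b=\nabla^\perp H$, so that $|b|\le m$. Then $n^{-1}\operatorname{osc}_{B_n}\Psi_b\to0$ along the subsequence, and (13) gives $e(n/2,b)\to0$. Theorem 2, applied with $a=b$, shows that $u$ is a Poiseuille flow.

Finally, a solution tending uniformly to zero is bounded, and its flux tends to zero. It is therefore a Poiseuille flow, and hence zero. $\square$
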